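\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
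\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\of}{\mathfrak{o}}
\newcommand{\ep}{\varepsilon}
\calclayout

\begin{document}

\begin{abstract}
We give a local proof of Takanashi's formula comparing the parity of a conjugate self-dual discrete series representation of an inner form of $\GL_n$ with that of its Langlands parameter. Both parities are read off from Lefschetz numbers on the Bruhat--Tits building, and these numbers are given by the same elliptic integral of the character. The formula then follows from the Jacquet--Langlands character identity.
\end{abstract}

\title[A local proof of the parity formula]{A local proof of the parity formula for conjugate self-dual representations of inner forms of $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
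\tableofcontents

\section*{Introduction}

Let $E/F$ be a quadratic extension of $p$-adic fields. A discrete series representation $\pi$ of an inner form of $\GL_n(E)$ has a Jacquet--Langlands transfer $\pi_0$ to $\GL_n(E)$, and hence a Langlands parameter $\sigma$. When $\pi$ is self-dual or conjugate self-dual, both $\pi$ and $\sigma$ carry a sign, called the parity.

Prasad and Ramakrishnan \cite{PR} compared the two signs in the self-dual case by a global method. Mieda \cite{Mie} posed the conjugate self-dual problem. He solved it by $p$-adic geometry when the Hasse invariant is $1/n$, the representation $\pi_0$ is supercuspidal, and $E/F$ is at worst tamely ramified. Takanashi \cite{Tak} then proved the general formula, which we now state.

Let $B$ be a central simple $F$-algebra of degree $2n$ and Hasse invariant $k/2n$, and embed $E$ in $B$. The centralizer $A=M_m(D)$ of $E$ is a central simple $E$-algebra of degree $n$ and invariant $k/n$, so that $m=\gcd(k,n)$. The group $G=A^\times$ has index two in its normalizer $G'$ in $B^\times$. We write $c(\pi)=c(G,G',\pi)$ and $c(\sigma)=c(W_E,W_F,\sigma)$ for the parities, whose definition is recalled in Section \ref{sec:parity}.

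\begin{theorem}[Main Theorem, \cite{Tak}]\label{main}
For every conjugate self-dual discrete series representation $\pi$ of $G$, with Langlands parameter $\sigma$, we have
$$c(\pi)=(-1)^{(n-1)k}\,c(\sigma)^k.$$
\end{theorem}

If $D$ has invariant $s/d$, the main theorem of \cite{Tak} is the case $k=ms$, and the closing remark of that paper is the case $k=m(s+d)$.

The proof in \cite{Tak} globalizes $\pi$ and reduces to Mieda's theorem by a product formula. It also needs Mok's endoscopic classification for unitary groups, a limit multiplicity theorem, the global Jacquet--Langlands correspondence, and the invariance of parity under the Aubert--Zelevinsky involution. Takanashi and Wakatsuki \cite{TW} later obtained the globalization step from the twisted trace formula.

Our proof needs none of these steps, and it assumes no special case of the theorem. Besides textbook material, it uses the four local theorems stated in Section \ref{sec:known}. They are the Jacquet--Langlands character identity, the criterion for distinction by $\GL_n(F)$, the density of characters, and the Schneider--Stuhler resolution together with Ext-vanishing for discrete series. Some of these were established by global means, but none of them concerns the parity of a representation of $G$.

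\subsection*{Outline of the proof}
Let $\eta$ be the quadratic character of $F^\times$ attached to $E/F$. Let $I(\Theta_\pi)$ be the integral of the character of $\pi$ over those elliptic classes whose characteristic polynomial is defined over $F$ and whose reduced norm is not a norm from $E$. By the character identity, $I(\Theta_\pi)=(-1)^{n-m}I(\Theta_{\pi_0})$. We show that $I(\Theta_\pi)$ is a Lefschetz number.
\begin{enumerate}
\item For odd $k$, these classes are the elliptic squares of elements of $G'\setminus G$, and we get a Frobenius--Schur formula $c(\pi)=I(\Theta_\pi)$.
\item For even $k$, the algebra $A$ descends to an $F$-algebra $A_0$, and $I(\Theta_\pi)$ is the difference of the Euler characteristics of $A_0^\times$ with coefficients in $\pi$ and in $\pi\otimes\eta$. For $k=0$ this gives $I(\Theta_{\pi_0})=c(\sigma)$.
\item The theorem follows for odd $k$. For even $k$, the integer $I(\Theta_\pi)=\pm1$ is odd, and this forces $c(\pi)=1$.
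\end{enumerate}
No truncation or estimate is needed. The reason is that the Lefschetz number vanishes on induced representations, so it depends only on the elliptic values of the character, and these values extend to a locally constant class function.

For compact groups, (1) is the classical twisted Frobenius--Schur formula; compare \cite{KM}. With multiplicities in place of Euler characteristics, (2) follows from a theorem of Beuzart-Plessis \cite{BP}, proved by a local trace formula. That theorem suggested our approach, but we do not use it. The idea that such integrals compute Euler characteristics is due to Prasad \cite{Pra18}, and our test functions are modelled on those of Kottwitz \cite{Kot} and Schneider--Stuhler \cite{SS}. Step (3) is a variant of the familiar use of multiplicity one to compute a parity; see \cite{Pra99}.

\subsection*{Notations}
Representations are smooth and complex, and $\ind$ is unnormalized compact induction. Fix $\varpi\in\Nm_{E/F}(E^\times)$ with $|\varpi|<1$ and $\eta(1+\varpi\of_F)=1$. A bar denotes the quotient by $\varpi^{\mathbb Z}$. Thus $\bar G$ has compact center.

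We write $R_J$ for the coinvariants of a representation $R$ of $J$, and $H_i(J,R)$ for their derived functors. We use Shapiro's lemma and the exactness of unipotent coinvariants freely. Central elements act trivially on homology, so
\begin{equation}\label{center}
H_*(J,R)=0\quad\text{if $z-1$ is invertible on $R$ for some central $z\in J$.}
\end{equation}

\section{Conjugate self-duality and parity}\label{sec:parity}

In this section $G$ is any open subgroup of index two in a locally profinite group $G'$. Fix $\tau\in G'\setminus G$, and put $g^\tau=\tau g\tau^{-1}$ and $\pi^\tau(g)=\pi(g^\tau)$.

\begin{definition}[\cite{Mie,Tak}]\label{def:parity}
An irreducible admissible representation $(\pi,V)$ of $G$ is conjugate self-dual if $\pi^\tau\cong\pi^\vee$. It then has a non-degenerate bilinear form with $\langle\pi(g^\tau)v,\pi(g)w\rangle=\langle v,w\rangle$, unique up to a scalar. Its parity is the sign $c(\pi)$ such that
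$$\langle\pi(\tau^2)w,v\rangle=c(\pi)\langle v,w\rangle.$$
For parameters one uses $W_E\times\SL_2(\mathbb C)\subset W_F\times\SL_2(\mathbb C)$ in the same way.
\end{definition}

For any admissible $(\pi,V)$, the tensor induction $\As(V)$ is the representation of $G'$ on $V\otimes V$ given by
$$g(v\otimes w)=\pi(g^\tau)v\otimes\pi(g)w\quad(g\in G),\qquad \tau(v\otimes w)=\pi(\tau^2)w\otimes v.$$
For a compact open subgroup $U\subset G$, put $\As(V,U)=V^{U^\tau}\otimes V^U$.

\begin{lemma}\label{asai}
\begin{enumerate}
\item If $\pi$ is conjugate self-dual, then $\As(V)_G$ is a line on which $G'\setminus G$ acts by $c(\pi)$.
\item We have $x\As(V,U)=\As(V,xUx^{-1})$ for $x\in G'$. If $x\in G'\setminus G$ normalizes $U$, its trace on $\As(V,U)$ is $\tr(x^2\mid V^U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) restates the definition. The first claim of (2) is immediate for $x\in G$ and for $x=\tau$. For the second, $x=g\tau$ sends $v\otimes w$ to $\pi(\tau g\tau)w\otimes\pi(g)v$, and a map $v\otimes w\mapsto aw\otimes bv$ has trace $\tr(ba)$.
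\end{proof}

\section{Pairs attached to a central simple algebra}

We return to the notation of the introduction. Conjugation by an element of $G'\setminus G$ is an automorphism of $A$ that is non-trivial on $E$.

\subsection{The two cases}

\begin{construction}
We define a group $\Gamma$, a subgroup $\Gamma^+$ of index two with complement $\Gamma^-$, and a map $q\colon\Gamma^-\to G$.

\emph{The odd case.} If $k$ is odd, put $\Gamma=G'$, $\Gamma^+=G$ and $q(x)=x^2$. Note that $m$ is odd.

\emph{The even case.} If $k$ is even, then $B=A_0\otimes_F\End_F(E)$ for a central simple $F$-algebra $A_0$ of degree $n$. By the Skolem--Noether theorem, we may assume that $E$ lies in the second factor, so that $A=A_0\otimes_FE$. We take $\tau\in\End_F(E)$ to be the Galois involution. Then $\tau^2=1$, and $\tau$ centralizes $A_0$. Put $\Gamma=A_0^\times$, $\Gamma^+=\ker(\eta\circ\Nrd)$ and $q(x)=x$.
\end{construction}

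We call $g\in G$ \emph{elliptic} if its reduced characteristic polynomial is irreducible over $E$, and we call $x\in\Gamma^-$ elliptic if $q(x)$ is. Fix Haar measures on $\bar G$ and $\bar\Gamma$.

\subsection{An elliptic integral}

Let $K$ run over the isomorphism classes of extensions of $F$ of degree $n$ that do not contain $E$. This is a finite non-empty set. Embed the field $L=K\otimes_FE$ in $A$, with $K\subset A_0$ in the even case. Put
$$K^\pm=\{t\in K^\times\mid\eta(\Nm_{K/F}t)=\pm1\},\qquad \Delta(t)=\Big|\prod_{i\ne j}(1-t_i/t_j)\Big|_F,$$
where $t_1,\dots,t_n$ are the conjugates of $t$. For a bounded continuous class function $\Theta$ on the elliptic set of $\bar G$, define
$$I(\Theta)=\sum_K\frac1{|\Aut(K/F)|}\int_{\bar K^-}\Delta(t)\Theta(t)\,dt,$$
where $dt$ is the invariant probability measure. The formula does not involve $k$.

\begin{lemma}\label{weyl}
Suppose that $\phi\in C_c^\infty(\bar\Gamma^-)$ satisfies $\int_{\bar\Gamma^+}\phi(g^{-1}xg)\,dg=1$ for all elliptic $x$. Then
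$$\int_{x\in\bar\Gamma^-\text{ elliptic}}\phi(x)\Theta(q(x))\,dx=I(\Theta).$$
\end{lemma}

\begin{proof}
Let $\Gamma_K^\pm$ be the set of elements of $\Gamma^\pm$ that commute with $K$. In the even case, $\Gamma_K^\pm=K^\pm$. In the odd case, the centralizer of $K$ in $B$ is a quaternion algebra over $K$ that contains $L$ and has invariant $n\cdot k/2n=1/2$. It is therefore $L\oplus Lx_0$, where $x_0$ induces the Galois involution of $L/K$ and $x_0^2\in K^\times$ is not a norm from $L$. Thus $\Gamma_K^+=L^\times$, $\Gamma_K^-=L^\times x_0$ and $q(lx_0)=\Nm_{L/K}(l)x_0^2$. Class field theory gives $\Nm_{L/K}(L^\times)=K^+$. In both cases, then, $q$ carries the invariant probability measure of $\bar\Gamma_K^-$ to that of $\bar K^-$.

Let $x$ be elliptic. As $q(x)$ commutes with an element of $G'\setminus G$, its characteristic polynomial is defined over $F$. Hence $F[q(x)]$ is isomorphic to exactly one $K$. By the Skolem--Noether theorem, each isomorphism $K\to F[q(x)]$ is induced by a unique element of $\Gamma^+/\Gamma_K^+$. So the map
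$$\Gamma^+/\Gamma_K^+\times\Gamma_K^-\to\Gamma^-,\qquad(g,x)\mapsto gxg^{-1}$$
covers the elliptic elements of type $K$ exactly $|\Aut(K/F)|$ times.

It remains to see that its Jacobian is $\Delta(q(x))$. In the even case this is Weyl's formula. In the odd case the Jacobian is $|\det_F(1-S)|_F$, where $S=\Ad(x)^{-1}$ acts semilinearly on the $E$-space $A/L$. An element of $E^\times$ of trace zero conjugates $S$ to $-S$. Hence $|\det_F(1-S)|_F^2=|\det_F(1-S^2)|_F=\Delta(x^2)^2$.
\end{proof}

\section{Known results that we use}\label{sec:known}

\subsection{Characters and distinction}

We write $\Theta_\pi$ for the character of $\pi$, a locally integrable class function.

\begin{theorem}[\cite{DKV,Rog}]\label{JL}
For every inner form $\GL_m(D)$ of $\GL_n(E)$, there is a bijection $\pi\mapsto\pi_0$ between the discrete series of the two groups. It preserves central characters, and $\Theta_\pi(g)=(-1)^{n-m}\Theta_{\pi_0}(g_0)$ whenever $g$ and $g_0$ are elliptic with the same characteristic polynomial.
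\end{theorem}

\begin{theorem}\label{dist}
Let $\pi_0$ be a unitary discrete series representation of $\GL_n(E)$ with parameter $\sigma$. Then $(\pi_0)_{\GL_n(F)}$ has dimension $1$ if $\sigma$ is conjugate self-dual of parity $1$, and it is zero otherwise.
\end{theorem}

\begin{proof}
The dimension is at most one \cite{Fli}. It is non-zero exactly when the Asai $L$-function of $\pi_0$ has a pole at $0$ \cite{Kab,AKT}. This function is $L(s,\As(\sigma))$ \cite[Theorem 5.3]{Mat}, which has a pole at $0$ exactly when $\As(\sigma)$ contains the trivial representation.
\end{proof}

The next statement is the density of characters, applied to the constant terms of $f$.

\begin{theorem}[\cite{DKV,Kaz}]\label{density}
Let $f\in C_c^\infty(\bar G)$ have trace zero on every representation of $\bar G$ parabolically induced from an irreducible representation of a maximal proper Levi subgroup. Then the orbital integrals of $f$ vanish at all non-elliptic regular semisimple elements.
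\end{theorem}

\subsection{The building}

Let $\Bcal$ be the reduced building of $G$. The group $G'$ acts on it by simplicial isometries. By a \emph{simplex} we mean an open simplex of the barycentric subdivision. An element that preserves such a simplex fixes it pointwise, and we orient the simplices invariantly.

A point $y\in\Bcal$ determines a hereditary order $\Af_y\subset A$. For an integer $e\ge1$, put
$$\af_y=\varpi^e\rad\Af_y,\qquad U_y=1+\af_y.$$
The group $U_y$ fixes $y$. It depends only on the simplex $\alpha$ containing $y$, and we also write $U_\alpha$. In the coordinates of an apartment, $\rad\Af_y$ consists of the matrices with $v_D(a_{ij})>y_j-y_i$. Consequently,
\begin{align}
&\af_y\subset\af_z\subset\Af_z\subset\Af_y&&\text{if $z$ is near $y$},\label{near}\\
&\af_z\subset\af_y+\af_{y'}&&\text{if $z\in[y,y']$}.\label{convex}
\end{align}
For a representation $V$ of $\bar G$, let $C_*(\Bcal,V)$ be the chain complex with $C_i=\bigoplus_{\dim\alpha=i}V^{U_\alpha}$.

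\begin{theorem}\label{SS}
Let $V$ be an irreducible representation of $\bar G$.
\begin{enumerate}
\item If $V^{U_y}\ne0$ for some $y$, then $C_*(\Bcal,V)$ is a resolution of $V$.
\item If $V$ is in the discrete series, then $\Ext^i_{\bar G}(V,V)=0$ for $i>0$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem II.3.1]{SS}, since subdivision does not change homology; see also \cite{MS}. For part (2), see \cite{Mey}.

\section{Lefschetz numbers}

Let $V$ be an admissible representation of $\bar G$. We define a convex subcomplex $\Ccal\subset\Bcal$, a representation $W$ of $\bar\Gamma$, and subspaces $W_\alpha\subset W$ by
$$
\begin{array}{llll}
\text{odd case:}&\Ccal=\Bcal,&W=\As(V),&W_\alpha=\As(V,U_\alpha);\\[2pt]
\text{even case:}&\Ccal=\Bcal^\tau,&W=V,&W_\alpha=V^{U_\alpha}.
\end{array}
$$
The elements of $\Gamma^-$ all induce the same involution on $\Gamma^+$-coinvariants. For irreducible $V$, we shall compute
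$$\Lambda(V)=\sum_i(-1)^i\tr\big(\Gamma^-\mid H_i(\bar\Gamma^+,W)\big).$$

\subsection{A finite complex}

The group $\Gamma$ acts cocompactly on $\Ccal$. This is clear in the odd case. In the even case, suppose that $gy\in\Ccal$ with $g\in G$ and $y$ in a fixed closed chamber. Then $g^{-1}g^\tau$ sends $\tau y$ to $y$ and its reduced norm is a unit, so it lies in a fixed compact set. By Hilbert's Theorem 90, $g\mapsto g^{-1}g^\tau$ is a homeomorphism of $\Gamma\backslash G$ onto the closed set $\{h\mid hh^\tau=1\}$. So $g$ lies in a fixed compact subset of $\Gamma\backslash G$.

Let $C_*$ be the chain complex $\bigoplus_{\alpha\subset\Ccal}W_\alpha$. Then $(C_*)_{\Gamma^+}=\bigoplus_\alpha(W_\alpha)_{\Gamma_\alpha^+}$ is finite-dimensional. Here and in the sums below, $\alpha$ runs over the simplices of $\Ccal$ modulo $\Gamma^+$, and $\Gamma_\alpha^\pm$ is the set of elements of $\Gamma^\pm$ that fix $\alpha$. By Lemma \ref{asai}(2), the Lefschetz number of $\Gamma^-$ on this complex is the integer
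\begin{equation}\label{lefschetz}
\Lambda_e(V)=\sum_\alpha\frac{(-1)^{\dim\alpha}}{\vol(\bar\Gamma_\alpha^+)}\int_{\bar\Gamma_\alpha^-}\tr\big(q(x)\mid V^{U_\alpha}\big)\,dx=\tr V(f_e),
\end{equation}
where
\begin{equation}\label{testfn}
f_e=\sum_\alpha\frac{(-1)^{\dim\alpha}}{\vol(\bar\Gamma_\alpha^+)}\int_{\bar\Gamma_\alpha^-}\frac{\mathbf 1_{q(x)U_\alpha}}{\vol(U_\alpha)}\,dx\ \in\ C_c^\infty(\bar G).
\end{equation}

\begin{proposition}\label{finite}
Let $V$ be irreducible. If $V^{U_y}\ne0$ for some $y$, as happens for large $e$, then $(C_*)_{\Gamma^+}$ computes $H_*(\bar\Gamma^+,W)$, and $\Lambda_e(V)=\Lambda(V)$. Otherwise $\Lambda_e(V)=0$.
\end{proposition}

\begin{proof}
The last claim is clear. The chain complex of $\Bcal$ with constant coefficients $W$ is a projective resolution of $W$, and it contains $C_*$ as a $\Gamma$-stable subcomplex. So it suffices to find, between the two, a projective resolution of $W$ over $\bar\Gamma^+$ such that the inclusion of $C_*$ is a quasi-isomorphism on coinvariants.

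In the odd case, take $V^\tau\otimes C_*(\Bcal,V)$. The subspace $W_\alpha$ consists of the $U_\alpha$-invariants of $V^\tau\otimes V^{U_\alpha}$, so the two complexes have the same $G$-coinvariants.

In the even case, take $C_*(\Bcal,V)$. We shall retract $\Bcal$ onto $\Ccal$. The key point is that
\begin{equation}\label{collapse}
\Gamma_z^+=\Gamma_y^+\quad\text{and}\quad\Gamma_z^+U_z=\Gamma_y^+U_y\qquad\text{for $z\in[y,\tau y]$ near $y$.}
\end{equation}
Indeed, $\Gamma_z^+\subset\Gamma_y^+$ because $z$ is near $y$, and $\Gamma_y^+$ fixes $z$ because it fixes $y$ and $\tau y$. Also $U_y\subset U_z$. Conversely, let $u\in U_z$. By \eqref{near} and \eqref{convex}, we have $u\equiv1+a$ modulo $\af_y$ for some $a\in\af_z\cap\af_{\tau y}$. Then $a^\tau\in\af_y$, so $\gamma=1+a+a^\tau$ lies in $U_z\cap A_0$, and $u\in\gamma U_y$. As $\Nrd\gamma\in1+\varpi\of_F$, we have $\gamma\in\Gamma_z^+$. This proves \eqref{collapse}.

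Consider the regular cell complexes $Y=\Gamma^+\backslash\Bcal$ and $Y_0=\Gamma^+\backslash\Ccal$. Let $\Fcal$ be the cellular sheaf on $Y$ whose stalk at $y$ is the dual of $(V^{U_y})_{\Gamma_y^+}$. The duals of $C_*(\Bcal,V)_{\Gamma^+}$ and $(C_*)_{\Gamma^+}$ compute $H^*(Y,\Fcal)$ and $H^*(Y_0,\Fcal)$. We must show that restriction from $Y$ to $Y_0$ is an isomorphism.

Let $t\mapsto r_t(y)$, for $0\le t\le1$, be the geodesic from the midpoint of $[y,\tau y]$ to $y$. This defines a homotopy $r\colon Y\times[0,1]\to Y$, constant on $Y_0$, from a retraction $r_0\colon Y\to Y_0$ to the identity. On each segment $\{y\}\times[0,1]$, the sheaf $r^*\Fcal$ is cellular for a finite subdivision. By \eqref{collapse}, its stalk at each vertex $t>0$ maps isomorphically to its stalk on the edge to the left of $t$. Its cohomology on the segment is therefore its stalk at $0$.

Write $i_t(y)=(y,t)$. By proper base change along $Y\times[0,1]\to Y$, the map
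$$i_0^*\colon H^*(Y\times[0,1],r^*\Fcal)\to H^*(Y,r_0^*\Fcal)$$
is an isomorphism. Since $r_1$ is the identity and the homotopy is constant on $Y_0$, the map $i_1^*(i_0^*)^{-1}r_0^*$ is inverse to restriction.
\end{proof}

\subsection{Vanishing on induced representations}

\begin{proposition}\label{cuspidal}
The orbital integrals of $f_e$ vanish at all non-elliptic regular semisimple elements.
\end{proposition}

\begin{proof}
Let $\rho_1\boxtimes\rho_2$ be an irreducible representation of a proper Levi subgroup $\GL_a(D)\times\GL_b(D)$, trivial on $\varpi$. Consider the induced representations
$$V_t=\rho_1|\Nrd|^{bt}\times\rho_2|\Nrd|^{-at}\qquad(t\in\mathbb R)$$
of $\bar G$. They are irreducible for large $t$, by generic irreducibility. The integer $\tr V_t(f_e)$ is continuous in $t$, hence constant. By Theorem \ref{density} and Proposition \ref{finite}, it is enough to show that $\Lambda(V_t)=0$ for large $t$.

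\emph{The odd case.} The space $H_i(\bar G,\As(V_t))$ is dual to $\Ext^i_{\bar G}(V_t,(V_t^\tau)^\vee)$. The largest real exponent in the cuspidal support is $bt+O(1)$ for $V_t$, and $at+O(1)$ for $(V_t^\tau)^\vee$. Since $m=a+b$ is odd, we have $a\ne b$. So the cuspidal supports differ for large $t$, and all the Ext groups vanish.

\emph{The even case.} The two eigenspaces of $\Gamma^-$ are $H_*(\bar\Gamma,V_t)$ and $H_*(\bar\Gamma,V_t\otimes\eta)$, where $\eta$ stands for $\eta\circ\Nrd$. We show by Mackey theory that they are isomorphic.

The flag variety is the set of right ideals $R\subset A$ of length $a$. Given $R$, write $A=R_1\oplus R_2\oplus R_3\oplus R_4$ with right ideals such that
$$R_1=R\cap R^\tau,\qquad R=R_1\oplus R_2,\qquad R_3=R_2^\tau,\qquad R_4=R_4^\tau.$$
Let $\ep_1,\dots,\ep_4$ be the corresponding idempotents. By the Skolem--Noether theorem, their ranks determine them up to $\Gamma$-conjugacy. Hence the $\Gamma$-orbit of $R$ is determined by $\dim R_1$. So $V_t$ has a finite filtration with one quotient for each orbit, and this quotient is compactly induced from the stabilizer $Q$ of $R$ in $\Gamma$.

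The centralizer of the $\ep_i$ in $\Gamma$ is a Levi factor of $Q$. The unipotent radical of $Q$ maps onto $1+\ep_1A\ep_2+\ep_3A\ep_4$ in $\GL_a(D)\times\GL_b(D)$, because it contains $1+u+u^\tau$ for $u$ in either summand. By Shapiro's lemma, the homology of the quotient is thus the homology of this Levi factor with coefficients in a twisted Jacquet module of $\rho_1\boxtimes\rho_2$.

Suppose that $\ep_i\ne0$ for $i=1$ or $i=4$. The central element $\varpi\ep_i+1-\ep_i$ satisfies a polynomial equation on this Jacquet module, and the twist multiplies its eigenvalues by $\lambda^t$ for a positive $\lambda\ne1$. By \eqref{center}, the orbit contributes no homology for large $t$, with or without $\eta$.

At most one orbit has $\ep_1=\ep_4=0$. There $Q=\{g+g^\tau\mid g\in(\ep_2A\ep_2)^\times\}$, whose reduced norms are norms from $E$. So $\eta$ is trivial on $Q$, and twisting by $\eta$ does not change this quotient.
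\end{proof}

\subsection{A character formula}

\begin{proposition}\label{character}
For every discrete series representation $\pi$ of $\bar G$, we have $\Lambda(\pi)=I(\Theta_\pi)$.
\end{proposition}

\begin{proof}
Let $\Pcal$ be the space of monic polynomials of degree $n$ over $E$ with non-zero constant term, modulo scaling of the roots by $\varpi^{\mathbb Z}$. Let $D_1$ be a central division algebra of degree $n$ over $E$, and let $\Pcal_1\subset\Pcal$ be the image of the compact group $\bar D_1^\times$ under the characteristic polynomial. The fibers of this map are the conjugacy classes. By Theorem \ref{JL}, $\Theta_\pi$ agrees on the elliptic set, up to a constant sign, with the character of a finite-dimensional representation of $\bar D_1^\times$. That character is a locally constant function on $\Pcal_1$, so it extends to one on $\Pcal$, supported in any given neighborhood of $\Pcal_1$. We obtain a locally constant class function $\theta$ on $\bar G$ that equals $\Theta_\pi$ on the elliptic set.

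Put
$$\phi=\sum_\alpha\frac{(-1)^{\dim\alpha}}{\vol(\bar\Gamma_\alpha^+)}\mathbf 1_{\bar\Gamma_\alpha^-}.$$
For large $e$ we have
$$\Lambda(\pi)=\int_{\bar G}f_e\Theta_\pi=\int_{\bar G}f_e\theta=\int_{\bar\Gamma^-}\phi(x)\theta(q(x))\,dx.$$
The first equality is Proposition \ref{finite}. The second follows from Proposition \ref{cuspidal} and the Weyl integration formula. The third holds because $\theta$ is constant on the cosets in \eqref{testfn} once $e$ is large.

The two ends of this identity do not involve $e$. Multiply $\theta$ by the characteristic functions of compact open neighborhoods that decrease to $\Pcal_1$. By dominated convergence, we may restrict the last integral to those $x$ for which the characteristic polynomial of $q(x)$ lies in $\Pcal_1$. Such a polynomial is a power of an irreducible one. So either $x$ is elliptic, or it lies in the null set where the discriminant vanishes.

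It remains to check the hypothesis of Lemma \ref{weyl}. For elliptic $x$, the integral $\int_{\bar\Gamma^+}\phi(g^{-1}xg)\,dg$ counts the simplices $\beta$ of $\Ccal$ fixed by $x$, with signs $(-1)^{\dim\beta}$. It is thus the Euler characteristic of $\Ccal^x$. This set is convex. It is non-empty because $x$ lies in a compact subgroup of $\bar\Gamma$, and it is compact because $q(x)$ is elliptic. Its Euler characteristic is therefore $1$.
\end{proof}

\subsection{A lemma on the split group}

The following argument is a homological form of the mirabolic method of \cite{BZ,Kab}. For vanishing results of this kind, see also \cite[Remark 1.2]{Yang}.

\begin{lemma}\label{split}
Let $V$ be a discrete series representation of $\GL_n(E)$ that is trivial on $\varpi$, and let $J=\GL_n(F)$. Then $H_i(\bar J,V)=0$ for $i>0$.
\end{lemma}

\begin{proof}
Put $\nu=|\det|_F$, and let $P_{j+1}=\GL_j\ltimes N_j$ be the mirabolic subgroup of $\GL_{j+1}$. We first show that
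\begin{equation}\label{mirabolic}
H_i(P_n(F),V\nu^u)=0\qquad(i>0,\ u\ge-1).
\end{equation}
Take a non-trivial additive character $\psi$ of $E$ that is trivial on $F$, and view it as a character of $N_j(E)=E^j$ through the last coordinate. Put $R_n=V$, and let $R_j=(R_{j+1})_{N_j(E),\psi}$, a representation of $P_j(E)$. The characters of $N_j(E)$ that are trivial on $N_j(F)$ form a copy of $F^j$, on which $\GL_j(F)$ has two orbits. As in \cite{BZ}, this gives an exact sequence
$$0\to\ind_{P_j(F)}^{\GL_j(F)}R_j\to(R_{j+1})_{N_j(F)}\to(R_{j+1})_{N_j(E)}\to0\qquad(1\le j<n).$$
The last term is a quotient of the unnormalized Jacquet module of $V$ of type $(j,n-j)$. By Casselman's criterion, the eigenvalues of $\varpi1_j$ on it have absolute value less than $|\varpi|_F^{j(n-j)}$. After twisting by $\nu^{u-n+j+1}$, this bound becomes $|\varpi|_F^{j(u+1)}\le1$. Hence \eqref{center} and Shapiro's lemma give
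$$H_*(P_{j+1}(F),R_{j+1}\nu^{u-n+j+1})\cong H_*(P_j(F),R_j\nu^{u-n+j}).$$
Since $P_1$ is trivial, \eqref{mirabolic} follows.

Let $\Scal=C_c^\infty(F^n)$ and $\Scal_0=C_c^\infty(F^n\setminus\{0\})=\ind_{P_n(F)}^J1$, so that $\Scal/\Scal_0$ is the trivial representation. By \eqref{mirabolic} for $u=-1$ and $u=0$, the $J$-modules $V\otimes\Scal_0$ and $V\otimes\Scal_0\nu$ have no higher homology. Neither has $V\otimes\Scal\nu$, since $H_*(J,V\nu)=0$ by \eqref{center}. The Fourier transform identifies $\Scal$ with the pullback of $\Scal\nu$ under $g\mapsto{}^tg^{-1}$, and this automorphism permutes the discrete series. So $V\otimes\Scal$ has no higher homology either. The long exact sequence now gives $H_i(J,V)=0$ for $i\ge2$.

Finally, $\bar J$ has finite homological dimension. If $i$ is maximal with $H_i(\bar J,V)\ne0$, the Hochschild--Serre sequence for $\varpi^{\mathbb Z}\subset J$ gives $H_{i+1}(J,V)\cong H_i(\bar J,V)$. Hence $i=0$.
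\end{proof}

\section{Proof of the main theorem}

Let $(\pi,V)$ be as in Theorem \ref{main}. Its central character is trivial on norms, so $\pi$ and $\pi_0$ are trivial on $\varpi$. Conjugation by $\tau$ acts on characteristic polynomials by the Galois involution. Hence $\pi_0$ is conjugate self-dual by Theorem \ref{JL}, and so is $\sigma$.

\subsection{The parity of the parameter}

\begin{proposition}\label{parameter}
We have $\Lambda(\pi)=(-1)^{n-m}c(\sigma)$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{character} with $k=0$ to $\pi_0$, so that $\Gamma=\GL_n(F)$. Let $\chi$ be a character of $E^\times$ that extends $\eta$. Twisting by $\chi$ reverses the parity of $\sigma$. Lemma \ref{split} and Theorem \ref{dist} therefore give
$$I(\Theta_{\pi_0})=\dim(\pi_0)_{\GL_n(F)}-\dim(\pi_0\otimes\chi\circ\det)_{\GL_n(F)}=c(\sigma).$$
For the given $k$, Proposition \ref{character} and Theorem \ref{JL} give $\Lambda(\pi)=I(\Theta_\pi)=(-1)^{n-m}I(\Theta_{\pi_0})$.
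\end{proof}

\subsection{The parity of the representation}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $k$ is odd. The space $H_i(\bar G,\As(V))$ is dual to $\Ext^i_{\bar G}(V,V)$, so it vanishes for $i>0$ by Theorem \ref{SS}(2). Lemma \ref{asai}(1) then gives $\Lambda(\pi)=c(\pi)$. As $m$ is odd, Proposition \ref{parameter} reads $c(\pi)=(-1)^{n-1}c(\sigma)$, which is the required formula.

Suppose that $k$ is even. We must show that $c(\pi)=1$. If $c(\pi)=-1$, the form in Definition \ref{def:parity} is alternating, because $\tau^2=1$. For each simplex $\alpha$ of $\Ccal$, the compact open subgroup $\bar\Gamma_\alpha^+U_\alpha$ of $\bar G$ is stable under $\tau$, so the form is non-degenerate on its fixed vectors. Thus every $(V^{U_\alpha})_{\Gamma_\alpha^+}$ has even dimension. An involution of an even-dimensional space has even trace, so $\Lambda_e(\pi)$ is even for every $e$. But $\Lambda_e(\pi)=\Lambda(\pi)=\pm1$ for large $e$, by Propositions \ref{finite} and \ref{parameter}. This contradiction completes the proof.
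\end{proof}

\begin{remark}
The proof accounts for both features of the formula. The sign $(-1)^{n-1}$ is that of the Jacquet--Langlands character identity. The exponent $k$ enters through the invariant $k/2$ of the quaternion algebra in Lemma \ref{weyl}.
\end{remark}

\end{document}
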